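\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\x}{\mathbf x}\newcommand{\y}{\mathbf y}\newcommand{\z}{\mathbf z}
\newcommand{\s}{\mathbf s}\newcommand{\g}{\mathbf g}\newcommand{\h}{\mathbf h}
\newcommand{\e}{\mathbf e}\newcommand{\p}{\mathbf p}\newcommand{\w}{\mathbf w}
\newcommand{\n}{\mathbf n}\newcommand{\one}{\mathbf 1}\newcommand{\zero}{\mathbf 0}
\newcommand{\A}{\mathbf A}\newcommand{\B}{\mathbf B}\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}\newcommand{\I}{\mathbf I}\newcommand{\R}{\mathbf R}
\newcommand{\bP}{\mathbf P}\newcommand{\bQ}{\mathbf Q}\newcommand{\bH}{\mathbf H}
\newcommand{\Sg}{\boldsymbol\Sigma}\newcommand{\Om}{\boldsymbol\Omega}
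\newcommand{\Ps}{\boldsymbol\Psi}\newcommand{\E}{\mathsf E}\newcommand{\RR}{\mathbb R}
\newcommand{\XS}{\mathcal X_S}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}
\newcommand{\BB}{\mathrm{BB}}\newcommand{\CRB}{\mathrm{CRB}}
\newcommand{\LS}{\mathrm{LS}}\newcommand{\SNR}{\mathrm{SNR}}
\allowdisplaybreaks

\begin{document}
\title{Unbiased Estimation of a Sparse Vector\\ Observed Through an Arbitrary Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Barankin bound (BB), the smallest mean-squared error attainable by an unbiased estimator, for a sparse vector observed through a matrix in white Gaussian noise. The BB is known for matrices with orthonormal columns, while previous work on general matrices gives lower bounds. We treat every matrix for which an unbiased estimator exists. We show that the excess of the BB over the Cram\'er--Rao bound lies between a closed-form lower bound and the same expression evaluated at a reduced SNR. The reduction is logarithmic in the dimension and asymptotically optimal, including its constant. We also give two exact series for the BB, which approach it from below and from above, and we find its sharp behavior at high and low SNR. At high SNR, the decay of the excess is governed by the distance to the nearest competing support, and in general not by the smallest nonzero entry. Finally, we prove that approximating the BB is NP-hard, so that the known formula for orthonormal columns has no efficiently computable extension unless P${}={}$NP.
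\end{abstract}

\begin{IEEEkeywords}
Sparsity, unbiased estimation, sparse linear model, Barankin bound, Cram\'er--Rao bound, locally minimum variance unbiased estimator, Fock space.
\end{IEEEkeywords}

\section{Introduction}

Knowing that a signal has few nonzero entries can greatly reduce the error with which it is estimated. Knowing where these entries are reduces the error further. A basic question of estimation theory is how much is lost by not knowing their positions, and how quickly this loss vanishes as the noise decreases.

We address this question for the sparse linear model
\begin{equation}\label{eq:model}
\y=\A\x+\n,\qquad \n\sim\mathcal N(\zero,\sigma^2\I),
\end{equation}
where $\A\in\RR^{M\times N}$ and $\sigma^2>0$ are known and the deterministic vector $\x$ has at most $S$ nonzero entries, $1\le S<N$. The smallest mean-squared error (MSE) at $\x$ among estimators that are unbiased at all $S$-sparse vectors is the Barankin bound (BB) \cite{Bar}.

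Jung, Ben-Haim, Hlawatsch, and Eldar \cite{JBHE} studied the case $\A^\top\A=\I$. For $\x$ with exactly $S$ nonzero entries, the smallest of which has magnitude $\xi$, their lower and upper bounds give
\begin{equation}\label{eq:old}
(N-S-1)\,e^{-\xi^2/\sigma^2}\le \BB/\sigma^2-S\le (N-S)\,3^S e^{-\xi^2/(2\sigma^2)} .
\end{equation}
The gap was closed by Jung, Schmutzhard, Hlawatsch, Ben-Haim, and Eldar \cite{JSHBE}, whose result can be written as
\begin{equation}\label{eq:orth}
\BB/\sigma^2=N-(N-S)\prod_{l\in\supp(\x)}\big(1-e^{-x_l^2/\sigma^2}\big).
\end{equation}
Both results rely on orthogonality. The extension to an arbitrary matrix of full column rank was proposed as a problem in \cite{ICASSP}. For such matrices, the Cram\'er--Rao bound (CRB) was found in \cite{BE}, and tighter lower bounds and a formal Hilbert space characterization were obtained in \cite{Sch,JSHBE}. We are not aware of a matching upper bound, or of a determination of the rate at which the BB approaches the CRB.

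Our contribution is a characterization of the BB for every $\A$ of full column rank. This is the whole range in which unbiased estimators exist. After describing the model in Section~\ref{sec:model}, we recall in Section~\ref{sec:lower} a closed-form lower bound based on \cite{Sch}. Section~\ref{sec:upper} contains the main result: the same closed form becomes an \emph{upper} bound when the SNR is reduced by
\[
\lambda^{-1}\log\big(2S(N-S+1)/\lambda\big),
\]
where $\lambda$ is the smallest eigenvalue of the normalized Gram matrix of $\A$. We show that this shift is asymptotically optimal. In Section~\ref{sec:exact} we derive exact expressions for the BB, which contain \eqref{eq:orth} as a special case, together with sharp asymptotics and a hardness result. Section~\ref{sec:ex} discusses examples and the threshold region. The longer proofs are in the appendices.

\emph{Notation}: We write $[N]=\{1,\dots,N\}$, $\e_k$ for the $k$th unit vector, $\one$ for a vector of ones, and $\|\cdot\|_2$ for the Euclidean norm. The support of $\z$ is $\supp(\z)$, and its size is $\|\z\|_0$. The symbol $\preceq$ denotes the positive semidefinite order, and $\E_\z$ denotes expectation when the parameter is $\z$. Logarithms are natural.

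\section{The Sparse Linear Model}\label{sec:model}

\subsection{Problem Setting}

Let $\XS=\{\z\in\RR^N:\|\z\|_0\le S\}$. An estimator $\hat\x(\y)$ is unbiased if $\E_\z\hat\x=\z$ for all $\z\in\XS$. The BB at $\x$ is the infimum of $\E_\x\|\hat\x-\x\|_2^2$ over unbiased estimators, and a minimizer is called locally minimum variance unbiased (LMVU).

Unbiased estimators exist only if $\A$ has full column rank (cf.\ \cite{BE}). Indeed, the set of $\z$ with $\E_\z\|\hat\x\|_2<\infty$ is convex by H\"older's inequality, so it is all of $\RR^N$ once it contains $\XS$. The mean $\E_\z\hat\x$ is then a differentiable function of $\A\z$. Unbiasedness on the coordinate axes forces its Jacobian with respect to $\z$ to equal $\I$ at $\zero$, so $\A$ is injective.

We therefore assume that $\G=\A^\top\A$ is invertible. Put $\Sg=\G^{-1}$ and $\D=\operatorname{diag}(G_{11},\dots,G_{NN})$. Let $\lambda\le1\le\Lambda$ be the extreme eigenvalues of $\D^{-1/2}\G\D^{-1/2}$, so that
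\[
\lambda\D\preceq\G\preceq\Lambda\D .
\]
The unconstrained least-squares estimator $\s=\Sg\A^\top\y$ is a sufficient statistic. Its distribution is $\mathcal N(\z,\sigma^2\Sg)$ when the parameter is $\z$, and its MSE is $\LS=\sigma^2\tr\Sg$. If $\|\x\|_0<S$, then $\s$ attains the CRB, so $\BB=\LS$ \cite{BE}. From now on we fix $\x$ with support $K$ of size $S$, and we set
\[
\xi_l=\sqrt{G_{ll}}\,|x_l|,\qquad \xi=\min_{l\in K}\xi_l,\qquad \SNR=\xi^2/\sigma^2 .
\]
For unit-norm columns, this is the SNR used in \cite{JBHE}.

\subsection{Geometry of the Supports}

We equip $\RR^N$ with the inner product $\langle\z,\z'\rangle=\z^\top\G\z'$ and the norm $|\z|=\|\A\z\|_2$. Orthogonality, projections, and adjoints $\B^*=\Sg\B^\top\G$ refer to this inner product. For $J\subseteq[N]$, let $V_J$ be the space of vectors supported in $J$. The projection onto $V_J$ is $\bP_J=\Sg_J\G$, where $\Sg_J$ is the inverse of the $J\times J$ block of $\G$, padded with zeros.

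Let $\cT$ be the family of $S$-element subsets of $[N]$, and define
\[
\R=\I-\bP_K,\qquad d_T=|\x-\bP_T\x|,\qquad d=\min_{T\in\cT\setminus\{K\}}d_T .
\]
Note that $\R$ leaves the entries outside $K$ unchanged. Every competing support $T\neq K$ omits an index of $K$, and we may always choose to omit only the smallest entry. Hence
\begin{equation}\label{eq:d}
\lambda\xi^2\le d^2\le\xi^2 .
\end{equation}
The CRB is the MSE of the oracle estimator $\bP_K\s$, namely $\CRB=\sigma^2\tr\Sg_K$ \cite{BE}. With $\A$ and $\x$ fixed, our object of study is the \emph{excess}
\[
\Phi(\sigma^2)=\BB-\CRB .
\]

\subsection{Unbiased Estimation as a Projection}

We use the Hilbert space approach of \cite{Bar,Par,JSHBE}. For statistics that are square integrable under $\x$, write $(u,v)=\E_\x uv$ and $\|u\|^2=(u,u)$. The likelihood ratio $\ell_\z$ of $\z$ with respect to $\x$ satisfies
\[
\E_\z u=(u,\ell_\z),\qquad (\ell_\z,\ell_{\z'})=e^{\langle\z-\x,\z'-\x\rangle/\sigma^2}.
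\]
Let $\cH$, $\cW$, and $\cW_J$ be the closed spans of the $\ell_\z$ for $\z$ in $\RR^N$, $\XS$, and $V_J$, respectively. Let $\Pi$ and $\Pi_J$ be the orthogonal projections onto $\cW$ and $\cW_J$. On vector-valued statistics, operators act entrywise and inner products are summed over the entries. Finally, put $\g=\R\s$ and
\begin{align}
\kappa_\z&=\exp\Big(\frac{\langle\z-\x,\s\rangle-|\z-\x|^2/2}{\sigma^2}\Big)=e^{\langle\z-\x,\x\rangle/\sigma^2}\ell_\z,\notag\\
\psi(\B)&=\big[\sigma^2\tr(\R\B\Sg\R^\top)+(\R\B\x)^\top\R\B^*\x\big]\,e^{-\langle\x,\x-\B\x\rangle/\sigma^2}.\label{eq:psi}
\end{align}
The next lemma, proved in Appendix~\ref{app:fock}, collects the facts that we need.

\begin{lemma}\label{lem:basic}
(a) We have $\Pi_K\g=\zero$. The unique LMVU estimator is $\Pi\s=\bP_K\s+\Pi\g$, and $\Phi=\|\Pi\g\|^2$.

(b) For each contraction $\B$ of $(\RR^N,|\cdot|)$ there is a contraction $\Gamma(\B)$ of $\cH$ with $\Gamma(\B)\kappa_\z=\kappa_{\B\z}$. It satisfies $\Gamma(\B\B')=\Gamma(\B)\Gamma(\B')$, $\Gamma(\B^*)=\Gamma(\B)^*$, $\Gamma(\bP_J)=\Pi_J$, and
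\begin{equation}\label{eq:gamma}
\Gamma(\B)\g=\R\B^*(\s+\x-\B\x)\,\kappa_{\B\x},\qquad (\g,\Gamma(\B)\g)=\psi(\B).
\end{equation}
\end{lemma}

\section{Lower Bound on the Minimum MSE}\label{sec:lower}

A lower bound results from imposing unbiasedness on a single subspace $V_T$. Define
\begin{equation}\label{eq:L}
L_T(\sigma^2)=\big[\|\R\bP_T\x\|_2^2+\sigma^2\tr(\R\Sg_T\R^\top)\big]e^{-d_T^2/\sigma^2},\qquad L(\sigma^2)=\max_{T\in\cT}L_T(\sigma^2).
\end{equation}
By Lemma~\ref{lem:basic}, $L_T=\psi(\bP_T)=\|\Pi_T\g\|^2$, and $L_K=0$. Since $\cW_T\subseteq\cW$, we obtain the following.

\begin{proposition}\label{prop:lower}
For every $\sigma>0$, $\Phi(\sigma^2)\ge L(\sigma^2)$.
\end{proposition}

This is essentially the bound of Schmutzhard \emph{et al.}\ \cite{Sch}, applied to the mean function $\R\z$ that remains after the oracle estimator has been split off. The difficulty lies in proving a converse, because an unbiased estimator must satisfy the constraints of all $\binom NS$ subspaces at once.

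\section{Upper Bound on the Minimum MSE}\label{sec:upper}

For nonorthogonal columns, the projections $\Pi_T$ need not commute. The following lemma, proved in Appendix~\ref{app:dec}, shows that they nevertheless control the projection onto the sum of their ranges. For $U\subseteq[N]$ with $|U|\le S$, let $\Pi^U$ be the projection onto the closed span of the $\cW_T$ with $U\subseteq T\in\cT$. Thus $\Pi^\emptyset=\Pi$.

\begin{lemma}\label{lem:dec}
If $|U|=S-m$, then for every $u\in\cH$,
\[
\|\Pi^Uu\|^2\le m!\,\lambda^{-m}\sum_{U\subseteq T\in\cT}\|\Pi_Tu\|^2 .
\]
\end{lemma}

The existence of some finite constant in this inequality follows from a theorem of Hartz \cite{Har}, which states that a finite sum of Fock spaces over subspaces of $\mathbb C^N$ is closed. We give a direct proof, because we need a constant that depends only on $m$ and $\lambda$.

Applied with $U=\emptyset$, the lemma loses a factor that is exponential in $S$. To avoid this loss, we use a small part of the information in $\y$ to identify most of the support, and apply the lemma only to the indices that remain. This leads to our main result, whose proof is in Appendix~\ref{app:main}.

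\begin{theorem}\label{thm:main}
Let $\A$ have full column rank and let $\|\x\|_0=S<N$. For every $\sigma>0$,
\begin{equation}\label{eq:crude}
L(\sigma^2)\le\Phi(\sigma^2)\le S!\,\lambda^{-S}\sum_{T\in\cT}L_T(\sigma^2).
\end{equation}
Moreover, let
\[
\Delta=\frac1\lambda\log\frac{2S(N-S+1)}{\lambda}.
\]
If $\SNR>\Delta$ and $\tilde\sigma$ is defined by $\xi^2/\tilde\sigma^2=\SNR-\Delta$, then
\begin{equation}\label{eq:main}
L(\sigma^2)\;\le\;\BB-\CRB\;\le\;L(\tilde\sigma^2).
\end{equation}
\end{theorem}

Thus the graph of the excess lies between a closed-form curve and a horizontal translate of that curve. The translation does not depend on $\x$, and there is no multiplicative constant. The next result, proved in Appendix~\ref{app:sharp}, shows that the translation cannot be reduced substantially.

\begin{proposition}\label{prop:sharp}
For all $2\le S<N$ and $0<\lambda\le1$, there are $\x$ and a matrix $\A$ with this value of $\lambda$ such that \eqref{eq:main} fails at high SNR whenever $\Delta$ is replaced by a number
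\[
\Delta'<\Big(1-\frac1S\Big)\frac1\lambda\log\big(S(N-S)\big).
\]
\end{proposition}

For fixed $\lambda$, the ratio of the right-hand side to $\Delta$ tends to $1$ as $S\to\infty$, uniformly in $N>S$.

\section{Exact Characterization of the Minimum MSE}\label{sec:exact}

\subsection{Two Series for the Barankin Bound}

The first series is obtained by averaging the projections $\Pi_T$, as in Cimmino's method \cite{Cim}. With $\psi$ as in \eqref{eq:psi}, let
\[
\mu_j=\binom NS^{-j}\sum_{T_1,\dots,T_j\in\cT}\psi(\bP_{T_1}\cdots\bP_{T_j}),\qquad
\Phi_r=\sum_{j=1}^r(-1)^{j-1}\binom rj\mu_j .
\]

The second series is an expansion by degree. For $n>S$, consider the multi-indices $\alpha\in\{0,1,\dots\}^N$ with sum $n$ and more than $S$ nonzero entries. Let $\Ps_n$ be the matrix whose row $\alpha$ is the gradient of the monomial $\z^\alpha$ at $\z=\x$. Let $(\bH_n)_{\alpha\beta}$ be the permanent of the $n\times n$ matrix obtained from $\Sg$ by taking row $k$ exactly $\alpha_k$ times and column $l$ exactly $\beta_l$ times.

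\begin{theorem}\label{thm:exact}
Let $\A$ have full column rank, $\|\x\|_0=S<N$, and $\sigma>0$.

(a) The sequence $\Phi_r$ is nondecreasing and converges to $\BB-\CRB$. With $\theta=\lambda^S(N-S)!/N!$,
\[
\big[1-(1-\theta)^r\big]\Phi\le\Phi_r\le\Phi .
\]
The LMVU estimator is the mean-square limit of $\bP_K\s$ plus the expression for $\Phi_r$ with each $\psi(\B)$ replaced by the statistic $\Gamma(\B)\g$ of \eqref{eq:gamma}.

(b) The matrices $\bH_n$ are positive definite, and
\begin{equation}\label{eq:perm}
\BB=\LS-\sigma^4\tr(\Sg\Om\Sg),\qquad \Om=e^{-|\x|^2/\sigma^2}\sum_{n>S}\sigma^{-2n}\,\Ps_n^\top\bH_n^{-1}\Ps_n .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. Part (a) gives lower bounds whose relative error decays geometrically, uniformly in $\x$ and $\sigma$. Truncating the series in (b) gives upper bounds. The same appendix derives from (b) a pair of closed-form bounds that hold at every SNR.

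\begin{corollary}\label{cor:comp}
With $\tau=\sum_{k\notin K}G_{kk}(\Sg^2)_{kk}$,
\[
\lambda\tau\prod_{l\in K}\big(1-e^{-\lambda\xi_l^2/\sigma^2}\big)\le\frac{\LS-\BB}{\sigma^2}\le\Lambda\tau\prod_{l\in K}\big(1-e^{-\Lambda\xi_l^2/\sigma^2}\big).
\]
\end{corollary}

For orthonormal columns, $\lambda=\Lambda=1$ and $\tau=N-S$, so the two sides agree and we recover \eqref{eq:orth}.

\subsection{Behavior at High and Low SNR}

Consider the set of nearest competing points,
\[
\cP=\{\bP_T\x:\ T\in\cT\setminus\{K\},\ d_T=d\}.
\]
Call $\p\in\cP$ \emph{regular} if $\|\p\|_0=S$ and \emph{singular} otherwise. We will see that a singular point has support $K\setminus\{l\}$ for an index $l$ such that $\Sigma_{kl}=0$ for all $k\notin K$. Hence all nearest points are regular for a generic $\A$, whereas all are singular for orthogonal columns. Define
\[
C_0=\sum_{\p\text{ regular}}\|\R\p\|_2^2,\qquad
C_1=\sum_{\p\text{ regular}}\tr\big(\R\Sg_{\supp(\p)}\R^\top\big)+\sum_{\p\text{ singular}}\tr(\Sg-\Sg_K).
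\]

\begin{theorem}\label{thm:asy}
Fix $\A$ of full column rank and $\x$ with $\|\x\|_0=S<N$.

(a) There is a $c>0$ such that, as $\sigma\to0$,
\begin{equation}\label{eq:high}
\BB-\CRB=(C_0+C_1\sigma^2)\,e^{-d^2/\sigma^2}\big(1+O(e^{-c/\sigma^2})\big).
\end{equation}
Here $C_1>0$, and $C_0>0$ if and only if there is a regular point.

(b) Identify sets with their indicator multi-indices. As $\sigma\to\infty$,
\[
\LS-\BB=C_2\,\sigma^2\prod_{l\in K}\frac{x_l^2}{\sigma^2}\,\big(1+O(\sigma^{-2})\big),\qquad
C_2=\sum_{k,k'\notin K}(\Sg^2)_{kk'}\,(\bH_{S+1}^{-1})_{K\cup\{k\},K\cup\{k'\}}>0 .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:asy}.

\subsection{Computational Complexity}

One would like a formula for general $\A$ that is as easy to evaluate as \eqref{eq:orth}. The following theorem, proved in Appendix~\ref{app:np}, rules this out unless P${}={}$NP.

\begin{theorem}\label{thm:np}
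Given $S$ and rational $\A$, $\x$, and $\sigma^2$, with $\A$ of full column rank, it is NP-hard to approximate the BB within a factor $2^N$.
\end{theorem}

\section{Examples}\label{sec:ex}

In this section the columns of $\A$ have unit norm.

\subsection{Two Correlated Columns}

Let $N=2$, $S=1$, $G_{12}=\rho$ with $|\rho|<1$, and $\x=\xi\e_1$. Then $\Pi_2(\Pi_1\Pi_2)^j=\Gamma(\rho^{2j}\bP_2)$. By \eqref{eq:gamma}, the series $\h=\sum_{j\ge0}(I-\Pi_1)\Pi_2(\Pi_1\Pi_2)^j\g$ converges geometrically in $\cW$. It satisfies $\Pi_1\h=\zero=\Pi_1\g$ and, by telescoping, $\Pi_2\h=\Pi_2\g$. Hence $\h=\Pi\g$ and $\Phi=(\g,\h)=\sum_j\psi(\rho^{2j}\bP_2)$, that is,
\[
\BB=\sigma^2+(1+\rho^2)\sum_{j\ge0}\big(\rho^{2j}\sigma^2+\rho^{4j+2}\xi^2\big)\,e^{-(1-\rho^{2j+2})\xi^2/\sigma^2}.
\]
For $\rho=0$ (with $0^0=1$) only one term survives. Any nonzero correlation produces infinitely many exponential rates.

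\subsection{The Role of the Smallest Entry}

A conclusion of \cite{JBHE} is that, for orthonormal columns, the approach to the CRB is governed by $\xi$ alone. This does not extend to general matrices. Let $N=3$, $K=\{1,2\}$, $G_{12}=G_{13}=0$, and $G_{23}=\rho\ne0$. Then
\[
d^2=\min\{x_1^2,\ (1-\rho^2)x_2^2\}.
\]
If $|x_1|<|x_2|<|x_1|/\sqrt{1-\rho^2}$, the exponent in \eqref{eq:high} is set by the \emph{larger} entry. The nearest point is then regular, so the factor in front of the exponential does not vanish with $\sigma^2$, in contrast to \eqref{eq:orth}.

\subsection{The Threshold Region}

For $k\in T\setminus K$ we have $\tr(\R\Sg_T\R^\top)\ge(\Sg_T)_{kk}\ge1$. Also $\|\R\z\|_2^2\le|\z|^2/\lambda$ for all $\z$. Applying this to $\bP_T\x-\x$ and to an orthonormal basis of $V_T$ bounds the bracket in \eqref{eq:L} by $(d_T^2+S\sigma^2)/\lambda$. Since $(t+S)e^{-t}$ decreases on $t\ge0$, Theorem~\ref{thm:main} yields, for $\SNR>\Delta$,
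\[
\sigma^2e^{-d^2/\sigma^2}\le\BB-\CRB\le\lambda^{-1}(d^2+S\tilde\sigma^2)\,e^{\Delta d^2/\xi^2}\,e^{-d^2/\sigma^2}.
\]
This is the counterpart of \eqref{eq:old} for general matrices, and the exponential rates now agree.

If $\SNR\ge2\Delta$ and $t=\lambda(\SNR-\Delta)$, then \eqref{eq:d} and $\CRB\ge S\sigma^2$ give $\BB/\CRB\le1+2\lambda^{-1}(1+t)e^{-t}$. In the other direction, if all nonzero entries have magnitude $\xi$, then Corollary~\ref{cor:comp} and $\tau\le\tr\Sg/\lambda$ give $\BB/\LS\ge1-(\Lambda/\lambda)\exp(-Se^{-\Lambda\,\SNR})$. For such vectors and bounded $\Lambda/\lambda$, the transition from $\LS$ to $\CRB$ therefore takes place between SNR values of order $\log S$ and $\log N$.

\section{Conclusion}

We have characterized the BB of the sparse linear model for all matrices that admit an unbiased estimator. A single closed-form curve determines the excess over the CRB up to an asymptotically optimal shift in SNR. Two series give the BB exactly, and its behavior at both ends of the SNR range is explicit.

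The exact expressions are infinite series and are expensive to evaluate, as Theorem~\ref{thm:np} leads one to expect. That theorem uses ill-conditioned matrices, and we have not settled the complexity of the problem when $\lambda$ is bounded away from zero. For $\SNR\le\Delta$, the closed forms that we provide are \eqref{eq:crude} and Corollary~\ref{cor:comp}, whose two sides may be far apart when $S$ is large.

\appendices

\section{Proof of Lemma~\ref{lem:basic}}\label{app:fock}

Let $\cF=\bigoplus_{n\ge0}(\RR^N)^{\otimes n}$ be the Hilbert space with the inner product induced by $\langle\cdot,\cdot\rangle$, and let $\cF_J=\bigoplus_nV_J^{\otimes n}$. Since $(\kappa_\z,\kappa_{\z'})=e^{(\langle\z,\z'\rangle-|\x|^2)/\sigma^2}$, the assignment
\begin{equation}\label{eq:iso}
\kappa_\z\longmapsto e^{-|\x|^2/(2\sigma^2)}\bigoplus_{n\ge0}\frac{\z^{\otimes n}}{\sigma^n\sqrt{n!}}
\end{equation}
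extends to an isometry of $\cH$ into $\cF$. By differentiation at $\zero$ and polarization, its range is the subspace of symmetric tensors. We identify $\cH$ with this subspace, so that $\cW_J\subseteq\cF_J$.

Define $\Gamma(\B)=\bigoplus_n\B^{\otimes n}$ on $\cF$. This is a contraction that maps $\kappa_\z$ to $\kappa_{\B\z}$ and respects products and adjoints. In particular, $\Gamma(\bP_J)$ is the orthogonal projection onto $\cF_J$, and its restriction to $\cH$ is $\Pi_J$.

The map $\z\mapsto\kappa_\z$ is smooth with values in $\cH$, and its derivative in the direction $\w$ is
\begin{equation}\label{eq:der}
\sigma^2\partial_\w\kappa_\z=\langle\w,\s+\x-\z\rangle\,\kappa_\z .
\end{equation}
At $\z=\x$ this equals $\langle\w,\s\rangle$. The $k$th entry of $\g$ is $g_k=\langle\w_k,\s\rangle$ with $\w_k=\Sg\R^\top\e_k$. Hence $\Gamma(\B)g_k=\sigma^2\partial_{\B\w_k}\kappa_\z|_{\z=\B\x}$, which gives the first identity in \eqref{eq:gamma}. Similarly,
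\begin{align*}
(g_k,\Gamma(\B)g_k)&=\sigma^4\,\partial_t\partial_{t'}\,e^{(\langle\x+t\w_k,\B(\x+t'\w_k)\rangle-|\x|^2)/\sigma^2}\Big|_{t=t'=0}\\
&=\big[\sigma^2\langle\w_k,\B\w_k\rangle+\langle\w_k,\B\x\rangle\langle\w_k,\B^*\x\rangle\big]e^{-\langle\x,\x-\B\x\rangle/\sigma^2}.
\end{align*}
Summing over $k$ and using $\langle\w_k,\z\rangle=(\R\z)_k$ gives $\psi(\B)$. This proves (b).

For (a), an estimator $\hat\x$ with finite MSE at $\x$ is unbiased if and only if $\hat\x-\s$ is orthogonal to all $\ell_\z$ with $\z\in\XS$, that is, $\Pi\hat\x=\Pi\s$. Since $\cW$ contains the constant $\ell_\x=1$, the unique minimizer of the MSE is $\Pi\s$. The entries of $\bP_K\s$ have the form $\langle\w,\s\rangle$ with $\w\in V_K$, so they lie in $\cW_K$ by \eqref{eq:der}. Also $\E_\z\g=\R\z=\zero$ for $\z\in V_K$, so $\Pi_K\g=\zero$. Thus $\Pi\s-\x=(\bP_K\s-\x)+\Pi\g$ is an orthogonal decomposition whose first term has squared norm $\CRB$.\hfill$\Box$

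\section{Proof of Lemma~\ref{lem:dec}}\label{app:dec}

All sets $T$ below belong to $\cT$. Let $\cF^U$ be the algebraic sum of the $\cF_T$ with $T\supseteq U$. We claim that every $f\in\cF^U$ can be written as
\begin{equation}\label{eq:claim}
f=\sum_{T\supseteq U}f_T,\qquad f_T\in\cF_T,\qquad \sum_{T\supseteq U}\|f_T\|^2\le m!\,\lambda^{-m}\|f\|^2 .
\end{equation}
The claim implies the lemma. Indeed, $(u,f)=\sum_T(\Pi_Tu,f_T)$ for $u\in\cH$, so we may apply the Cauchy--Schwarz inequality and take the supremum over unit vectors $f\in\sum_{T\supseteq U}\cW_T$.

We prove \eqref{eq:claim} by induction on $m$. The case $m=0$ is trivial. Let $m\ge1$ and $\bP=\bP_U$. For $k\notin U$ define $\bQ_k\z=z_k(\I-\bP)\e_k$. The range of $\bQ_k$ is orthogonal to $V_U$, and $\sum_{k\notin U}\bQ_k=\I-\bP$. The vectors $\z$ and $(\I-\bP)\z$ have the same entries outside $U$, and $\G\succeq\lambda\D$. Therefore
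\begin{equation}\label{eq:Q}
\sum_{k\notin U}|\bQ_k\z|^2\le\sum_{k\notin U}G_{kk}z_k^2\le\lambda^{-1}|(\I-\bP)\z|^2 .
\end{equation}

We now sort tensors by the first factor that leaves $V_U$. On $(\RR^N)^{\otimes n}$ we have the telescoping identity
\begin{equation}\label{eq:tel}
\I^{\otimes n}-\bP^{\otimes n}=\sum_{i=0}^{n-1}\bP^{\otimes i}\otimes(\I-\bP)\otimes\I^{\otimes(n-i-1)},
\end{equation}
and we define
\[
Z_k=\sum_{i=0}^{n-1}\bP^{\otimes i}\otimes\bQ_k\otimes\I^{\otimes(n-i-1)} .
\]
The ranges of the $n$ summands of $Z_k$ are orthogonal to each other and to $V_U^{\otimes n}$. By \eqref{eq:Q} and \eqref{eq:tel}, it follows that $\sum_kZ_k^*Z_k\preceq\lambda^{-1}(\I^{\otimes n}-\bP^{\otimes n})$. Taking the direct sum over $n$ gives bounded operators $Z_k$ on $\cF$ with
\[
f=\Gamma(\bP)f+\sum_{k\notin U}Z_kf,\qquad \sum_{k\notin U}\|Z_kf\|^2\le\lambda^{-1}\big(\|f\|^2-\|\Gamma(\bP)f\|^2\big).
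\]

Let $T\supseteq U$. Then $\bP$ maps $V_T$ into itself, and so does $\bQ_k$ if $k\in T$. If $k\notin T$, then $\bQ_k$ vanishes on $V_T$. Consequently $Z_k\cF^U\subseteq\cF^{U\cup\{k\}}$. Put $f^k=Z_kf$, and add $\Gamma(\bP)f\in\cF_U$ to one of these vectors, to which it is orthogonal. Since $\lambda\le1$, we obtain
\[
f=\sum_{k\notin U}f^k,\qquad f^k\in\cF^{U\cup\{k\}},\qquad\sum_{k\notin U}\|f^k\|^2\le\lambda^{-1}\|f\|^2 .
\]
Decompose each $f^k=\sum_Tf^k_T$ by the induction hypothesis, and set $f_T=\sum_{k\in T\setminus U}f_T^k$. This sum has $m$ terms, so
\[
\sum_T\|f_T\|^2\le m\sum_k\sum_T\|f^k_T\|^2\le m\,(m-1)!\,\lambda^{-(m-1)}\lambda^{-1}\|f\|^2 .
\]
This proves \eqref{eq:claim}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The lower bounds are Proposition~\ref{prop:lower}, and the upper bound in \eqref{eq:crude} is Lemma~\ref{lem:dec} with $U=\emptyset$, applied to the entries of $\g$. For the upper bound in \eqref{eq:main}, it suffices to construct a statistic $\h$ with
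\begin{equation}\label{eq:goal}
\E_\z\h=\R\z\quad(\z\in\XS),\qquad \E_\x\|\h\|_2^2\le L(\tilde\sigma^2),
\end{equation}
because then $\Pi\h=\Pi\g$ and $\Phi\le\|\h\|^2$. We may let $\h$ depend on auxiliary noise, since averaging over that noise preserves \eqref{eq:goal} by Jensen's inequality.

\emph{Splitting the observation.} We use the standard device of adding and subtracting Gaussian noise (see, e.g., \cite{RY}). Put $\epsilon=\Delta/\SNR\in(0,1)$, so that $\tilde\sigma^2=\sigma^2/(1-\epsilon)$. Since $\Sg\preceq\lambda^{-1}\D^{-1}$, we can take independent vectors
\[
\n_1\sim\mathcal N(\zero,\sigma^2\Sg),\qquad \n_2\sim\mathcal N\big(\zero,\epsilon^{-1}\sigma^2(\lambda^{-1}\D^{-1}-\Sg)\big),
\]
independent of $\y$, and define
\[
\tilde\s=\s+\sqrt{\tfrac{\epsilon}{1-\epsilon}}\,\n_1,\qquad \mathbf v=\s-\sqrt{\tfrac{1-\epsilon}{\epsilon}}\,\n_1+\n_2 .
\]
Under every $\z$, these vectors are jointly Gaussian and uncorrelated, hence independent. We have $\tilde\s\sim\mathcal N(\z,\tilde\sigma^2\Sg)$. The entries of $\mathbf v$ are independent, with $v_l\sim\mathcal N(z_l,\omega_l^2)$ and $\omega_l^2=\sigma^2/(\epsilon\lambda G_{ll})$.

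\emph{A partition of unity.} This step is modeled on the product structure of the orthogonal case in \cite{JBHE,JSHBE}. For $l\in K$ let $\phi_l=\exp(-(x_lv_l+x_l^2/2)/\omega_l^2)$. Then
\[
\E_\z\phi_l=e^{-x_lz_l/\omega_l^2},\qquad \E_\x\phi_l^2=\E_\x\phi_l=e^{-\epsilon\lambda\xi_l^2/\sigma^2}\le e^{-\lambda\Delta}.
\]
In particular, $\E_\x\phi_l(1-\phi_l)=0$ and $\E_\x(1-\phi_l)^2\le1$. For $U\subseteq K$ put
\[
\chi_U=\prod_{l\in U}(1-\phi_l)\prod_{l\in K\setminus U}\phi_l .
\]
These variables sum to $1$. By independence, they also have the following properties:
\begin{enumerate}
\item[(i)] $\E_\z\chi_U=0$ unless $U\subseteq\supp(\z)$;
\item[(ii)] $\E_\x\chi_U\chi_{U'}=0$ for $U\ne U'$;
\item[(iii)] $\E_\x\chi_U^2\le e^{-m\lambda\Delta}$ if $|U|=S-m$.
\end{enumerate}

\emph{The estimator.} Let $\h_U$ be the statistic $\Pi^U\g$ of the model with noise variance $\tilde\sigma^2$, evaluated at $\tilde\s$. Then $\E_\z\h_U=\R\z$ for every $\z\in\XS$ whose support contains $U$, and $\h_K=\zero$. If $|U|=S-m$, there are $\binom{N-S+m}{m}$ sets $T\in\cT$ containing $U$. Lemma~\ref{lem:dec} therefore gives
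\[
\E_\x\|\h_U\|_2^2\le m!\,\lambda^{-m}\binom{N-S+m}{m}L(\tilde\sigma^2).
\]
Define $\h=\sum_{U\subseteq K}\chi_U\h_U$. By (i) and the independence of $\mathbf v$ and $\tilde\s$, for all $\z\in\XS$,
\[
\E_\z\h=\sum_{U\subseteq K}(\E_\z\chi_U)\,\R\z=\R\z .
\]
Put $t=Se^{-\lambda\Delta}/\lambda=1/(2(N-S+1))$. By (ii), (iii), and $\binom Smm!\le S^m$,
\begin{align*}
\E_\x\|\h\|_2^2&=\sum_{U\subsetneq K}\E_\x\chi_U^2\;\E_\x\|\h_U\|_2^2\\
&\le L(\tilde\sigma^2)\sum_{m\ge1}\binom{N-S+m}{m}t^m
=L(\tilde\sigma^2)\big[(1-t)^{-(N-S+1)}-1\big].
\end{align*}
Bernoulli's inequality gives $(1-t)^{N-S+1}\ge1/2$, so the last bracket is at most $1$. This proves \eqref{eq:goal}.\hfill$\Box$

\section{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:comp}}\label{app:exact}

\emph{Part (a).} Let $\mathcal Q=\binom NS^{-1}\sum_{T\in\cT}\Pi_T$. This operator vanishes on the orthogonal complement of $\cW$, and Lemma~\ref{lem:dec} gives $\theta\Pi\preceq\mathcal Q\preceq\Pi$. By the spectral theorem, the operators
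\[
I-(I-\mathcal Q)^r=\sum_{j=1}^r(-1)^{j-1}\binom rj\mathcal Q^j
\]
are nondecreasing in $r$ and lie between $[1-(1-\theta)^r]\Pi$ and $\Pi$. In particular, they converge to $\Pi$ in norm. By Lemma~\ref{lem:basic}, $\mathcal Q^j$ is the average of the operators $\Gamma(\bP_{T_1}\cdots\bP_{T_j})$, and $(\g,\mathcal Q^j\g)=\mu_j$. All the assertions follow.

\emph{Part (b).} For a multi-index $\alpha$ with sum $n$, let $u_\alpha$ be $\sqrt{n!}$ times the symmetrization of the tensor product in which $\Sg\e_k$ occurs $\alpha_k$ times. These tensors form a basis of the symmetric tensors of degree $n$. Since $\langle\Sg\e_k,\Sg\e_l\rangle=\Sigma_{kl}$, the inner product $(u_\alpha,u_\beta)$ is the permanent that defines $(\bH_n)_{\alpha\beta}$. Hence $\bH_n$ is positive definite. By \eqref{eq:iso},
\begin{equation}\label{eq:mon}
(u_\alpha,\kappa_\z)=e^{-|\x|^2/(2\sigma^2)}\sigma^{-n}\z^\alpha .
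\end{equation}

An element $u\in\cH$ is orthogonal to $\cW$ if and only if the power series $(u,\kappa_\z)$ vanishes on every $V_T$, $T\in\cT$. This holds if and only if each of its monomials involves more than $S$ variables. The corresponding $u_\alpha$ therefore span a dense subspace of $\cH\ominus\cW$. By \eqref{eq:der} and \eqref{eq:mon},
\[
(u_\alpha,\langle\w,\s\rangle)=\sigma^{2-n}e^{-|\x|^2/(2\sigma^2)}(\Ps_n\w)_\alpha .
\]
Different degrees are orthogonal, so
\begin{equation}\label{eq:Om}
\|(I-\Pi)\langle\w,\s\rangle\|^2=\sigma^4\,\w^\top\Om\w .
\end{equation}
Since $\LS-\BB=\|(I-\Pi)\s\|^2$ and $s_k=\langle\Sg\e_k,\s\rangle$, this proves \eqref{eq:perm}.

For later use, note that $(\Ps_n)_{\alpha k}\ne0$ if and only if
\begin{equation}\label{eq:rows}
k\notin K,\qquad \alpha=\e_k+\beta,\qquad\supp(\beta)=K,
\end{equation}
and in that case $(\Ps_n)_{\alpha k}=\x^\beta$.

\emph{The corollary.} Write $\Om_\G$ to show the dependence on $\G$, and put $\gamma_u(\z)=\E_\z u$. If $\gamma_u$ vanishes on $\XS$, then $(u,\langle\w,\s\rangle)=\sigma^2\w^\top\nabla\gamma_u(\x)$ by \eqref{eq:der}. Thus \eqref{eq:Om} states that
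\[
\w^\top\Om_\G\w=\sup\Big\{\frac{(\w^\top\nabla\gamma_u(\x))^2}{\E_\x u^2}:\ 0\ne u\in\cH,\ \gamma_u=0\text{ on }\XS\Big\}.
\]
If $\G\preceq\G'$, the statistic $\s$ of the model $\G$ can be simulated from that of the model $\G'$ by adding independent Gaussian noise. Averaging $u$ over this noise preserves $\gamma_u$ and does not increase the second moment. Hence $\Om_\G\preceq\Om_{\G'}$, and in particular $\Om_{\lambda\D}\preceq\Om_\G\preceq\Om_{\Lambda\D}$.

For the Gram matrix $a\D$ with $a>0$, the matrix $\bH_n$ is diagonal, with entries $\prod_k\alpha_k!\,(aG_{kk})^{-\alpha_k}$. By \eqref{eq:rows}, $\Om_{a\D}$ is diagonal and its entries indexed by $K$ vanish. For $k\notin K$, its $k$th entry is
\[
\frac{aG_{kk}}{\sigma^2}\prod_{l\in K}\Big(e^{-a\xi_l^2/\sigma^2}\sum_{j\ge1}\frac{(a\xi_l^2/\sigma^2)^j}{j!}\Big)=\frac{aG_{kk}}{\sigma^2}\prod_{l\in K}\big(1-e^{-a\xi_l^2/\sigma^2}\big).
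\]
Substituting the two bounds on $\Om_\G$ into \eqref{eq:perm} completes the proof.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:asy}}\label{app:asy}

For (b), note that the sum defining $\Om$ is a convergent power series in $\sigma^{-2}$. By \eqref{eq:rows}, its first term gives the stated expression. The constant $C_2$ is the trace of a product of two positive definite matrices, so it is positive. We prove (a) in four steps.

\emph{Step 1: The nearest points.} Let $\p\in\cP$, and suppose that $\supp(\p)\subseteq T\in\cT\setminus\{K\}$. Then $d\le d_T\le|\x-\p|=d$, so
\begin{equation}\label{eq:near}
d_T=d,\qquad \bP_T\x=\p .
\end{equation}
If $\p$ is regular, put $J(\p)=\supp(\p)$.

Suppose that $\p$ is singular. As $\x\ne\p$, there is an $l$ with $\langle\x-\p,\e_l\rangle\ne0$. By \eqref{eq:near}, no member of $\cT$ other than $K$ contains $\supp(\p)\cup\{l\}$. This set has at most $S$ elements, and a set with fewer than $S$ elements lies in at least two members of $\cT$. Hence $l\notin\supp(\p)$ and $\supp(\p)\cup\{l\}=K$. This determines $l$, so $\x-\p$ is orthogonal to $\e_k$ for all $k\ne l$. In other words, $\x-\p\in V_K$ is a nonzero multiple of $\Sg\e_l$, which shows that $\Sigma_{kl}=0$ for $k\notin K$.

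In the singular case put $J(\p)=[N]\setminus\{l\}$. Then $\I-\bP_{J(\p)}$ projects onto a line in $V_K$, so
\begin{equation}\label{eq:comm}
\bP_K\bP_{J(\p)}=\bP_{J(\p)}\bP_K,\qquad\R\bP_{J(\p)}=\R .
\end{equation}
In both cases $\p=\bP_{J(\p)}\x$ and $|\p|^2=|\x|^2-d^2$. Using \eqref{eq:comm} and $\R\Sg\R^\top=\Sg-\Sg_K$, we find
\begin{equation}\label{eq:sum}
\sum_{\p\in\cP}\psi(\bP_{J(\p)})=(C_0+C_1\sigma^2)e^{-d^2/\sigma^2}.
\end{equation}
Each $J(\p)$ contains an index outside $K$, and $\R$ preserves the entries outside $K$. Hence $C_1>0$, and $\R\p\ne\zero$ for regular $\p$.

\emph{Step 2: An approximate solution.} Put $\h=\sum_{\p\in\cP}\Pi_{J(\p)}\g$. Its entries lie in $\cW$. This is clear for the regular terms. For singular $\p$, Appendix~\ref{app:fock} shows that the entries of $\Pi_{J(\p)}\g$ are linear combinations of the derivatives $\partial_{\e_k}\kappa_\z|_{\z=\p}$. These lie in $\cW$ because $\p+t\e_k\in\XS$ for all $t$ and $k$.

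\emph{Step 3: The residual.} Call a statistic \emph{negligible} if its squared norm is $O(e^{-(d^2+c)/\sigma^2})$ for some $c>0$. By \eqref{eq:gamma}, for a fixed contraction $\B$,
\[
\|\Gamma(\B)\g\|^2=\psi(\B^*\B)=O\big(e^{-(|\x|^2-|\B\x|^2)/\sigma^2}\big).
\]
For $\B=\bP_T\bP_{J(\p)}$ we have $|\x|^2-|\B\x|^2=d^2+|\p-\bP_T\p|^2$. Hence $\Pi_T\Pi_{J(\p)}\g$ is negligible unless $\p\in V_T$. We deduce that $\Pi_T(\g-\h)$ is negligible for every $T\in\cT$, by considering three cases.
\begin{itemize}
\item If $T=K$, then $\Pi_K\g=\zero$. The points of $\cP$ in $V_K$ are singular, and for them \eqref{eq:comm} gives $\Pi_K\Pi_{J(\p)}\g=\Pi_{J(\p)}\Pi_K\g=\zero$.
\item If $T\ne K$ and $d_T>d$, then $\Pi_T\g$ is negligible, and $V_T$ contains no point of $\cP$ by \eqref{eq:near}.
\item If $T\ne K$ and $d_T=d$, then $\p=\bP_T\x$ is the only point of $\cP$ in $V_T$. We have $T\subseteq J(\p)$, because a set $T\ne K$ that contains $K\setminus\{l\}$ cannot contain $l$. So $\Pi_T\Pi_{J(\p)}\g=\Pi_T\g$, and these two terms cancel.
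\end{itemize}
By Lemma~\ref{lem:dec} and Step 2, $\Pi\g-\h=\Pi(\g-\h)$ is negligible.

\emph{Step 4: The norm.} We have $\|\h\|^2=\sum_{\p,\p'\in\cP}\psi(\bP_{J(\p)}\bP_{J(\p')})$. The terms with $\p=\p'$ sum to \eqref{eq:sum}. Each other term is $O(e^{-(|\x|^2-\langle\p,\p'\rangle)/\sigma^2})$, and
\[
|\x|^2-\langle\p,\p'\rangle=d^2+|\p-\p'|^2/2>d^2 .
\]
Since $C_1>0$, the triangle inequality and Step 3 now give \eqref{eq:high}.\hfill$\Box$

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Let $\G$ be block diagonal, with block $\lambda\I+(1-\lambda)\one\one^\top$ on $K$ and the identity outside $K$. Take $\A=\G^{1/2}$ and $x_l=\xi$ for all $l\in K$. The diagonal of $\G$ is $\one$ and its smallest eigenvalue is $\lambda$. For $l\in K$,
\[
b:=\Sigma_{ll}=\frac1\lambda\Big(1-\frac{1-\lambda}{\lambda+S(1-\lambda)}\Big)\ge\frac1\lambda\Big(1-\frac1S\Big).
\]
Every $\bP_T\x$ lies in $V_K$, so all nearest points are singular. By Step 1 of Appendix~\ref{app:asy} and symmetry, they are the $S$ points $\bP_{[N]\setminus\{l\}}\x$, $l\in K$, and $d^2=\xi^2/b$. Theorem~\ref{thm:asy} gives
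\[
\Phi(\sigma^2)\sim S(N-S)\,\sigma^2e^{-d^2/\sigma^2}\qquad(\sigma\to0).
\]
On the other hand, $L_T(\sigma^2)=|T\setminus K|\,\sigma^2e^{-d_T^2/\sigma^2}$, and $|T\setminus K|=1$ whenever $d_T=d$. So $L(\sigma^2)=\sigma^2e^{-d^2/\sigma^2}$ for small $\sigma$. If $\xi^2/\tilde\sigma^2=\SNR-\Delta'$, it follows that
\[
\Phi(\sigma^2)/L(\tilde\sigma^2)\longrightarrow S(N-S)\,e^{-\Delta'/b}.
\]
This limit exceeds $1$ when $\Delta'<b\log(S(N-S))$.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

As in Natarajan's proof of the hardness of sparse approximation \cite{Nat}, we reduce from exact cover by $3$-sets. In this NP-complete problem \cite{GJ}, one is given $\nu$ triples in a set of $3q$ elements and asks whether $q$ of the triples cover the set. Let $\mathbf C\in\{0,1\}^{3q\times\nu}$ be the incidence matrix. We may assume that $q\ge2$ and that $N=q+\nu$ is large. Put $S=q$, $K=[q]$, $\eta=2^{-2N}$, and $\sigma^2=2q\eta^2$. Let $\x$ be the indicator vector of $K$, and let
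\[
\A=\begin{pmatrix} q^{-1}\one_{3q}\one_q^\top&\mathbf C\\ \I_q-q^{-1}\one_q\one_q^\top&\zero\\ \eta\I_q&\zero\\ \zero&\eta\I_\nu\end{pmatrix}.
\]
These data have polynomial size. We have $\G\succeq\eta^2\I$ and $G_{kk}\le4$, so $\lambda\ge\eta^2/4$. The $K\times K$ block of $\G$ is $(1+\eta^2)\I+(2/q)\one\one^\top$, so $\CRB\le q\sigma^2$.

Suppose that a cover exists, and let $\z$ be the indicator vector of the corresponding $q$ columns. Then $|\x-\z|^2=2q\eta^2=\sigma^2$, so $\|\ell_\z\|^2=e$. Since $\E_\z\Pi\g=\R\z$, the Cauchy--Schwarz inequality gives
\[
\BB\ge\Phi\ge\|\R\z\|_2^2/e\ge q/e .
\]

Suppose that no cover exists. Let $\z\in V_T$ with $T\in\cT\setminus\{K\}$, and put $\bar z=q^{-1}\sum_{l\in K}z_l$. Some element is not covered by the triples in $T$, and its row contributes $(1-\bar z)^2$ to $|\x-\z|^2$. Some $l\in K$ is not in $T$, and its row in the second block contributes $\bar z^2$. Hence $d^2\ge1/2$. The bracket in \eqref{eq:L} is at most $|\x|^2/\eta^2+\sigma^2\tr\Sg=2^{O(N)}$. Therefore \eqref{eq:crude} gives
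\[
\Phi\le2^{O(N^2)}\exp\big(-2^{4N}/(4N)\big)\le\sigma^2
\]
for large $N$, and so $\BB\le2q(q+1)2^{-4N}$.

The two cases are separated by a factor of at least $2^{4N}/(2e(q+1))>2^{2N}$. An approximation within a factor $2^N$ would distinguish them.\hfill$\Box$

\end{document}
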